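\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\tV}{\widetilde V}
\newcommand{\tcV}{\widetilde{\mathcal V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{A short proof of Artebani's compactification theorem for $\mathcal M_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J28, 14H10}
\keywords{genus three curves, K3 surfaces, period map}

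\begin{abstract}
M. Artebani showed that Kond\=o's period map for plane quartics becomes a morphism onto the Baily--Borel compactification of a ball quotient once the double conic is blown up in the GIT moduli space, and that this morphism is an isomorphism on the stable locus. We give a short proof of this theorem. The behaviour at the boundary is read off from the single affine surface $y^2=x^4+w^4$, and the map is extended by Riemann's theorem on bounded holomorphic functions.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\cV$ be the GIT moduli space of plane quartics and $\cV_0\subset\cV$ the locus of smooth ones. A smooth quartic $f=0$ determines the $K3$ surface $w^4=f$, whose periods give a map
$$\cP_0:\cV_0\lra\cM$$
to an arithmetic quotient of the complex $6$-ball. S. Kond\=o proved in \cite{K} that $\cP_0$ is an open embedding. He also constructed a period map $\cP^h$ for hyperelliptic genus three curves, defined on the GIT moduli space $\cV^h$ of eight points on a line \cite{K,Kh}.

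In \cite{A} M. Artebani joined the two maps. Kirwan's blow-up $\tcV$ of $\cV$ at the class of the double conics has exceptional divisor $\cV^h$. Her main theorem says that $\cP_0$ and $\cP^h$ are restrictions of one surjective morphism
$$\cP:\tcV\lra\cM^*$$
to the Baily--Borel compactification. This morphism is an isomorphism from the stable locus onto $\cM$, and it sends the remaining locus, a smooth rational curve, to the boundary. Here we give a short proof of the whole statement (Theorem \ref{main}).

The proof in \cite{A} extends the map one stratum at a time. At tacnodal quartics it relies on a local study of the tacnodal locus, on Borel's extension theorem and on Shah's classification of degenerations of quartic surfaces \cite{S2}. Along the exceptional divisor it relies on a GIT problem for curves on a cone, on birational modifications of one-parameter families in $\PP^9$ and on Hartogs' theorem on separate holomorphy. We need none of these steps, and we use no result of \cite{A}. Instead we observe that, by Riemann's theorem, it is enough to show that the period map has \emph{finitely many limit values at each closed orbit}.

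The first section recalls Kond\=o's maps and writes the plane and the hyperelliptic $K3$ surfaces by the same two equations.

The second section finds the limit values. At a stable point there is just one, by simultaneous resolution. At every other closed orbit, hyperelliptic or not, the limit surface contains the affine surface $y^2=x^4+w^4$. This has infinite volume and contains a torus with self-intersection zero and nonzero period, which forces all limit values to be cusps.

The third section deduces the theorem. The facts from geometric invariant theory which define $\tcV$ are collected in the Appendix.

\medskip

The work closest to ours is that of E. Looijenga and R. Swierstra \cite{LS}. The idea of comparing bounded periods on the smooth part of a singular fibre with a diverging volume is theirs \cite[\S1]{LS}, and they also apply it to plane quartics. Proposition \ref{semi} is an instance of this idea. Their general theory locates the limits with the help of limit mixed Hodge structures, while we exhibit an isotropic class by hand. The degeneration of the plane to a cone in Section \ref{common} is classical, and appears in \cite{S1} and \cite{A}. The use of simultaneous resolution at stable points is as in \cite{A}. What we add is the reduction of the whole theorem, exceptional divisor included, to one explicit surface and Riemann's theorem.

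The spaces $\tcV$ and $\cM^*$ also arise within larger theories. Looijenga relates $\cV$ to $\cM^*$ through his compactifications of arrangement complements, using the projective models of degree four $K3$ surfaces \cite{Lo1,Lo2,Lo3}. For the log minimal model program of $\overline{\cM}_3$ see \cite{HL}, and for K-moduli see \cite{ADL,AL}. S. G. Park \cite{P} recently determined where the period map of hypersurfaces is regular on the GIT quotient itself. Our argument is independent of these theories.

\section{Genus three curves and $K3$ surfaces}
\subsection{Smooth quartics}
The facts in this subsection are taken from \cite{K}. For a smooth quartic $f(x_0,x_1,x_2)=0$, the $K3$ surface $X=\{w^4=f\}\subset\PP^3$ has the automorphism $\sigma:w\mapsto iw$, which multiplies the holomorphic two-form by $i$. Since the space $V_0$ of smooth quartics is connected, all pairs $(H^2(X,\Z),\sigma^*)$ are isomorphic to a fixed pair $(L,\rho)$. The lattice
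$$L_-=\ker(\rho^2+1)$$
has signature $(2,12)$ and discriminant $2^8$. Let $W\subset L_-\otimes\C$ be the $i$-eigenspace of $\rho$, and put
$$B=\{[\omega]\in\PP(W):(\omega,\bar\omega)>0\},\qquad
\Gamma=\{\gamma\in O(L_-):\gamma\rho=\rho\gamma\}.$$
The quotient $\cM=B/\Gamma$ is the complement of finitely many points, the \emph{cusps}, in a normal projective variety $\cM^*$ \cite{BB}.

A \emph{marking} of $X$ is an isometry $\ker((\sigma^*)^2+1)\to L_-$ taking $\sigma^*$ to $\rho$. The images of $H^{2,0}(X)$ under all markings form one $\Gamma$-orbit in $B$, and this orbit is the value of $\cP_0$.

A \emph{root} is a vector $r\in L_-$ with $r^2=-2$. We write $\Lambda_r=\langle r,\rho r\rangle\cong\langle-2\rangle^{\oplus2}$ and $H_r=B\cap r^\perp$, and we let $\Lambda_r^\perp$ be the orthogonal complement of $\Lambda_r$ in $L_-$. Let $\cD\subset\cM$ be the image of the union of all the $H_r$.

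\begin{Thm}[Theorem 2.5, \cite{K}]\label{k1}
The map $\cP_0$ is an isomorphism of $\cV_0$ onto $\cM\setminus\cD$.
\end{Thm}

\subsection{Smooth hyperelliptic curves}
Let $g(u)$ be a polynomial of degree eight with distinct roots, written as a product $g_1g_2$ of two quartics. Kond\=o attaches to it the $K3$ surface $X'_g$ birational to
\begin{equation}\label{kondo}
\theta^2=v\,\bigl(g_1(u)v^2+g_2(u)\bigr).
\end{equation}
Let $\cD_h\subset\cD$ be the image of those $H_r$ for which $\Lambda_r^\perp\cong U(2)^{\oplus2}\oplus D_8$. It is a five dimensional ball quotient. Its Baily--Borel compactification $\cD_h^*$ has a natural morphism to $\cM^*$, through which we regard maps to $\cD_h^*$ as maps to $\cM^*$. For $[\omega]\in B$, let $T_\omega$ be the smallest primitive sublattice of $L_-$ whose complexification contains $\omega$.

\begin{Thm}[\cite{K}, \S5, and \cite{Kh}]\label{k2}
The periods of the surfaces $X'_g$ define an isomorphism $\cP^h:\cV^h\to\cD_h^*$. In particular, if $[\omega]\in B$ represents $\cP^h(g)$, then $(T_\omega,\C\omega)$ is Hodge isometric to the transcendental lattice of $X'_g$.
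\end{Thm}

\subsection{A common model}\label{common}
We use the notation of the Appendix. Thus $\tcV=\tV_{ss}\git G$, where $G=PGL_3$ and $\tV_{ss}$ is a smooth variety containing $V_0$. A point of the exceptional divisor $E\subset\tV_{ss}$ is a smooth conic with a semistable divisor of degree eight on it. The other points of $\tV_{ss}$ are plane quartics.

Let $R_d$ be the space of forms of degree $d$ in $x=(x_0,x_1,x_2)$. We say that a triple $s=(a,Q,F)\in\C\times R_2\times R_4$ \emph{represents} $z\in\tV_{ss}$ in the following two cases:
\begin{itemize}
\item $a\neq0$, and $z\notin E$ is the quartic $Q^2+a^2F=0$;
\item $a=0$, and $z\in E$ is the conic $Q=0$ with the divisor cut out by $F$.
\end{itemize}
Every point has a representative.

\begin{Lem}\label{chart}
Let $s_0$ represent $z$. There are a polydisc $U$ of triples centred at $s_0$ and an open holomorphic map $\zeta:U\to\tV_{ss}$ such that each $s\in U$ represents $\zeta(s)$.
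\end{Lem}
\begin{proof}
Write $s_0=(a_0,Q_0,F_0)$. If $a_0\ne0$, let only $F$ vary.

If $a_0=0$, choose a linear complement $\Psi$ of $Q_0R_2$ in $R_4$ containing $F_0$. Choose affine hyperplanes $A\subset R_2$ through $Q_0$ and $A'\subset\Psi$ through $F_0$, neither containing $0$. The map $(Q,\psi)\mapsto[Q^2+\psi]$ from $A\times\Psi$ to $\PP(R_4)$ has bijective differential at $(Q_0,0)$. In the resulting coordinates the double conics are given by $\psi=0$. The substitution $\psi=tF$ therefore gives coordinates $(t,Q,F)\in\C\times A\times A'$ on the blow-up near $z$. In these coordinates put $\zeta(a,Q,F)=(a^2,Q,F)$.
\end{proof}

To a representative $s=(a,Q,F)$ we attach the surface
\begin{equation}\label{model}
X_s:\qquad Q(x)=ay,\qquad w^4=y^2+F(x)
\end{equation}
in $\PP(1,1,1,1,2)$, where $y$ has weight two. It has the automorphism $\sigma:w\mapsto iw$. These surfaces are complete intersections which miss the singular point of the ambient space, so they form a flat proper family over $U$.

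If $a\neq0$, eliminating $y$ gives $a^2w^4=Q^2+a^2F$, the cyclic cover of the plane branched along the quartic.

If $a=0$, a parameter $u$ on the conic turns $F$ into an octic $g(u)$ and $X_s$ into
\begin{equation}\label{hyp}
w^4=y^2+g(u).
\end{equation}
This is the cyclic cover of a cone considered in \cite{A}. When $g$ has distinct roots it is birational to $X'_g$. Indeed, the substitution $w^2+y=g_1v$ gives $w^2-y=g_2/v$, and hence \eqref{kondo} with $\theta=\sqrt2\,vw$.

\section{Limits of periods}
Let $p:V_0\to\cM$ be the composite of the quotient map with $\cP_0$. For $z\in\tV_{ss}$ we denote by $\Lim(z)\subset\cM^*$ the set of limits of convergent sequences $p(z_n)$, where $z_n\in V_0$ and $z_n\to z$. Since the map $\zeta$ of Lemma \ref{chart} is open, every such sequence $z_n$ lifts, for large $n$, to a sequence of triples $s_n\to s_0$.

\subsection{Stable curves}
We use Brieskorn's theorem \cite{Br}: locally on the base, a flat proper family of surfaces with at most rational double points admits a simultaneous minimal resolution after a finite surjective base change.

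\begin{Prop}\label{stable}
Let $s_0$ represent a stable point $z$. Then $X_{s_0}$ has at most rational double points, and its minimal resolution $Z$ is a $K3$ surface. There is an isometry $H^2(Z,\Z)\cong L$ taking $H^{2,0}(Z)$ to a point $[\omega]\in B$, such that $\Lim(z)$ consists of the class of $[\omega]$ in $\cM$.
\end{Prop}
\begin{proof}
A stable quartic has only nodes and cusps, and a stable octic has roots of multiplicity at most three. So at a singular point with $x\ne0$ the surface has local equation $w^4=y^2+u^2$ or $w^4=y^2+u^3$, of type $A_3$ or $E_6$. Points with $x=0$ occur only for $a=0$. There the second equation in \eqref{model} can be solved for $y$ in the chart $w=1$, which leaves the $A_1$ singularity $Q(x)=0$.

Take a simultaneous resolution over a finite cover $(U',s_0')\to(U,s_0)$. After normalizing and shrinking, we may assume that $U'$ is normal and connected, that $s'_0$ is the only point over $s_0$, and that the resolved family is topologically trivial. The points of $U'$ lying over $V_0$ form a dense connected open set $U'_0$. Thus $Z$ is a deformation of $K3$ surfaces, hence a $K3$ surface, and $\sigma^*$ is constant over $U'_0$.

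Identify the second cohomology of the fibres with $L$ so that $\sigma^*=\rho$ over $U'_0$. The period map $U'\to\PP(L\otimes\C)$ is continuous and sends $U_0'$ into $\PP(W)$. It therefore sends all of $U'$ into $\PP(W)$, and so into $B$. Every sequence $z_n\to z$ lifts to a sequence converging to $s_0'$, which gives the last assertion.
\end{proof}

\subsection{Semistable curves}
By Lemma \ref{orbits}, the closed orbits in $\tV_{ss}$ which are not stable are those of the points $z_{a,b}$ represented by
\begin{equation}\label{zab}
(a,\ x_0x_2-bx_1^2,\ -x_1^4),\qquad (a,b)\neq(0,0).
\end{equation}
In the chart $x_0=1$ the first equation of \eqref{model} now just determines $x_2$. What remains, for all $(a,b)$, is the surface
$$y^2=x_1^4+w^4.$$

\begin{Prop}\label{semi}
The set $\Lim(z_{a,b})$ contains only cusps.
\end{Prop}
\begin{proof}
Let $s_0$ be the triple \eqref{zab}. We work in the chart $x_0=1$. For $s\in U$, let $\omega_s$ be the residue of
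$$\frac{dx_1\wedge dx_2\wedge dw\wedge dy}{(Q-ay)(y^2+F-w^4)}$$
on the smooth part of $X_s$. It depends holomorphically on $s$. If $s$ represents a smooth quartic, then $\omega_s=\pm\,dx_1\wedge dx_2/4aw^3$ is a generator of $H^{2,0}(X_s)$.

Let $D$ be the affine curve $\eta^2=1+\xi^4$, of genus one. The substitution $(x_1,w,y)=(t,t\xi,t^2\eta)$ identifies the smooth open set $Y=\{x_0x_1\neq0\}$ of $X_{s_0}$ with $\C^*\times D$. On $Y$ we have
\begin{equation}\label{form}
\omega_{s_0}=\pm\frac{dx_1\wedge dw}{2y}=\pm\frac{dt}{t}\wedge\frac{d\xi}{2\eta}.
\end{equation}
The family is a submersion over $U$ along $Y$. Hence, for a compact set $K\subset Y$ and $s$ near $s_0$, there are $C^\infty$ embeddings $\phi_s$ of a neighbourhood of $K$ into $X_s$, depending smoothly on $s$, with $\phi_{s_0}$ the inclusion. In particular $\phi_s^*\omega_s\to\omega_{s_0}$ uniformly on $K$. From now on $s$ tends to $s_0$ through triples representing smooth quartics.

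\smallskip
\emph{The volume diverges.} For every $K$ we have
$$\liminf_{s\to s_0}\int_{X_s}\omega_s\wedge\bar\omega_s\ \geq\ \int_K\omega_{s_0}\wedge\bar\omega_{s_0}.$$
The form $dt/t$ is not square integrable on $\C^*$, so \eqref{form} gives
\begin{equation}\label{vol}
(\omega_s,\bar\omega_s)\lra\infty.
\end{equation}

\emph{An isotropic class has bounded period.} The form $d\xi/\eta$ is holomorphic on the smooth completion of $D$, so $D$ contains a loop $\ell$ with $\int_\ell d\xi/\eta\neq0$. Take $K=\{1\le|t|\le2\}\times\ell$, with boundary tori $\tau_j=\{|t|=j\}\times\ell$, $j=1,2$. The cycles $\phi_s(\tau_1)$ and $\phi_s(\tau_2)$ are homologous. Let $c_s\in H^2(X_s,\Z)$ be their Poincar\'e dual, and put
$$e_s=c_s-(\sigma^*)^2c_s\ \in\ \ker((\sigma^*)^2+1).$$
The automorphism $\sigma$ preserves the function $x_1$. So, for $s$ near $s_0$, the class $e_s$ is represented both by a cycle in $\{|x_1|<3/2\}$ and by a cycle in $\{|x_1|>3/2\}$. Hence $e_s^2=0$. Since $(\sigma^*)^2\omega_s=-\omega_s$, we also have
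\begin{equation}\label{per}
(e_s,\omega_s)=2\int_{\tau_1}\phi_s^*\omega_s\ \lra\ \pm2\pi i\int_\ell\frac{d\xi}{\eta}\neq0.
\end{equation}
In particular $e_s\neq0$.

\smallskip
\emph{Conclusion.} Suppose that $\Lim(z_{a,b})$ contains a point of $\cM$. Then there are $s_n\to s_0$ and markings of $X_{s_n}$ under which the periods converge in $B$. Represent these periods by vectors $\omega_n\to\omega$ in $W$ with $(\omega_n,\bar\omega_n)=1$. The markings turn the classes $e_{s_n}$ into nonzero isotropic vectors $e_n\in L_-$, and $(e_n,\omega_n)\to0$ by \eqref{vol} and \eqref{per}.

Fix a Euclidean norm on $L_-\otimes\R$. The numbers $\|e_n\|$ are bounded away from zero, because the $e_n$ are nonzero lattice vectors. A subsequence of $e_n/\|e_n\|$ therefore converges to a real vector $e\ne0$ with $e^2=0$ and $(e,\omega)=0$. But $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ span a positive definite plane in a space of signature $(2,12)$, so their orthogonal complement is negative definite. This is a contradiction.
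\end{proof}

\section{The period map on the blow-up}
\subsection{The boundary curve}
Put $\cR=\tcV\setminus\tcV_s$. The following lemma belongs to invariant theory; compare \cite[\S5]{Ki} and \cite[\S3]{AL}.

\begin{Lem}\label{curve}
The locus $\cR$ is a smooth rational curve.
\end{Lem}
\begin{proof}
The point $z_{a,b}$ depends holomorphically on $(a,b)$, as one sees at $a=0$ in the coordinates of Lemma \ref{chart}. Multiplying $x_1$ by $\lambda$ takes $z_{a,b}$ to $z_{\lambda^2a,\lambda^2b}$. We get a surjection $\PP^1\to\cR$, which is not constant because only $(0:1)$ is sent to $\cE$. So $\cR$ is an irreducible rational curve.

Let $S$ be the stabilizer of $z_{a,b}$. Its identity component $S^0$ fixes the points $(1:0:0)$ and $(0:0:1)$, which are the tacnodes of the quartic or the support of the divisor on the conic. It also fixes the tangent lines at these points, so it is diagonal. It contains $\operatorname{diag}(\lambda^{-1},1,\lambda)$ but not the general $\operatorname{diag}(1,\lambda,1)$. Hence $S^0\cong\C^*$.

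Let $N$ be the normal space to the orbit at $z_{a,b}$. By Luna's slice theorem \cite{Lu}, the analytic germ of $\tcV$ at the image of $z_{a,b}$ is isomorphic to the germ of $N\git S$ at $0$, and corresponding closed orbits have isomorphic stabilizers. The vectors of $N$ with infinite stabilizer form the linear subspace $N^{S^0}$, and their orbits are finite. So $\cR$ corresponds to the image of $N^{S^0}$ in $N\git S$. Since $S$ is reductive, this image is the normal variety $N^{S^0}\git S$. A normal curve is smooth.
\end{proof}

\subsection{The extension}

\begin{Thm}[Artebani \cite{A}]\label{main}
The period map $\cP_0$ extends to a surjective morphism
$$\cP:\tcV\lra\cM^*,$$
whose restriction to the exceptional divisor $\cE\cong\cV^h$ is $\cP^h$. Moreover:
\begin{itemize}
\item[i)] $\tcV\setminus\tcV_s$ is a smooth rational curve, and $\cP$ sends it to the boundary of $\cM^*$;
\item[ii)] $\cP$ restricts to an isomorphism $\tcV_s\to\cM$.
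\end{itemize}
\end{Thm}
\begin{proof}
\emph{Existence.} Let $z\in\tV_{ss}$ be a stable point or one of the $z_{a,b}$. By Propositions \ref{stable} and \ref{semi}, $\Lim(z)$ is finite. Embed $\cM^*$ in a projective space and choose a hyperplane missing $\Lim(z)$. By compactness, the affine coordinates of $p$ on the complement of this hyperplane are defined and bounded on $V_0$ near $z$. Riemann's extension theorem then extends $p$ holomorphically to a neighbourhood of $z$.

The set of points near which $p$ extends is open and $G$-invariant, and we have shown that it contains every closed orbit. Every orbit has a closed orbit in its closure, so $p$ extends to all of $\tV_{ss}$.

The extension is algebraic. Indeed, the complement of $V_s$ in $\PP^{14}$ is a proper closed subset of the irreducible discriminant hypersurface, so it has codimension at least two. By Levi's extension theorem, meromorphic functions on $V_s$ extend to $\PP^{14}$ and hence are rational. Thus $p$ is both rational and holomorphic on the smooth variety $\tV_{ss}$, so it is a morphism. Being $G$-invariant, it factors through a morphism $\cP:\tcV\to\cM^*$. The two propositions give
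$$\cP^{-1}(\cM)=\tcV_s,$$
and together with Lemma \ref{curve} this proves i).

\smallskip
\emph{The stable locus.} We claim that the fibres of $\cP:\tcV_s\to\cM$ are countable. Let $s$ represent a stable point and let $Z$ be the minimal resolution of $X_s$. A point of $\cM$ has countably many preimages in $B$. By the Torelli theorem, the Hodge structure on the lattice $H^2(Z,\Z)$ determines $Z$. So, by Proposition \ref{stable}, only countably many surfaces $Z$ occur in one fibre. For each of them, $\operatorname{Pic}(Z)$ and $\operatorname{Aut}(Z)$ are countable (see \cite{Hu} for these facts on $K3$ surfaces).

It remains to see that $Z$, the pull-back $h$ of $\mathcal O(1)$ and the lift of $\sigma$ determine the point of $\tcV_s$. Contracting the curves orthogonal to $h$ gives $X_s$. The fixed locus of $\sigma$ on $X_s$ is the curve $C=\{w=0\}$, of arithmetic genus three. By adjunction, the canonical map of $C$ is $x:C\to\PP^2$. This is either the embedding of the quartic or the double cover of the conic branched along the given divisor. The claim follows.

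The morphism $\cP:\tcV_s\to\cM$ is proper, because $\tcV$ is projective and $\cP^{-1}(\cM)=\tcV_s$. Having countable fibres, it is finite. It is birational by Theorem \ref{k1}, and $\cM$ is normal, so it is an isomorphism. This proves ii). The image of $\cP$ is closed and contains $\cM$, so $\cP$ is surjective.

\smallskip
\emph{The exceptional divisor.} By continuity it suffices to compare $\cP$ and $\cP^h$ at a very general octic $g$. Let $[\omega],[\omega']\in B$ represent $\cP(g)$ and $\cP^h(g)$. The minimal resolution of \eqref{hyp} is $X'_g$, so Proposition \ref{stable} and Theorem \ref{k2} give an isometry $\gamma:T_\omega\to T_{\omega'}$ taking $[\omega]$ to $[\omega']$. We only have to extend $\gamma$ to an element of $\Gamma$.

Since $g$ is very general, $T_{\omega'}=\Lambda_{r'}^\perp\cong U(2)^{\oplus2}\oplus D_8$ for a root $r'$. By ii) and Theorem \ref{k1}, $\cP(g)$ lies in $\cD$. So $T_\omega\subset\Lambda_r^\perp$ for a root $r$, and equality holds because both lattices are primitive of rank $12$. The kernel of $\gamma\rho-\rho\gamma$ is a primitive sublattice of $T_\omega$ whose complexification contains $\omega$, so $\gamma$ commutes with $\rho$. Finally, $\Lambda_r\oplus T_\omega$ and $\Lambda_{r'}\oplus T_{\omega'}$ have discriminant $2^2\cdot2^6=2^8$, so both are equal to $L_-$. Setting $\gamma(r)=r'$ and $\gamma(\rho r)=\rho r'$ gives the required element of $\Gamma$.
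\end{proof}

As in \cite{A}, the number of cusps follows at once.

\begin{Cor}
The variety $\cM^*$ has exactly one cusp.
\end{Cor}
\begin{proof}
The finite set of cusps is the image of the connected curve $\cR$.
\end{proof}

\begin{Rem}
Since $\cV_0$ is dense, $\cP$ agrees with the partial extensions $\cP_1$ and $\cP_2$ of \cite{A} on their domains. For the existence of $\cP$ and for i) and ii), the only part of Theorems \ref{k1} and \ref{k2} that we used is that $\cP_0$ is an open embedding. The rest serves only to identify $\cP|_{\cE}$ with $\cP^h$.
\end{Rem}

\appendix
\section{GIT of the blow-up}
\subsection{Quartics and octics}
The following classification is Mumford's \cite[Ch.~4, \S\S1--2]{MFK}. Let $V_0\subset V_s\subset V_{ss}$ be the smooth, stable and semistable loci in $\PP(R_4)\cong\PP^{14}$ for the action of $G=PGL_3$. Let $q:V_{ss}\to\cV$ be the quotient map. The stable quartics are those with at most ordinary nodes and cusps. The other closed orbits in $V_{ss}$ are those of
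\begin{equation}\label{conics}
(x_0x_2-\alpha x_1^2)(x_0x_2-\beta x_1^2),\qquad(\alpha,\beta)\neq(0,0).
\end{equation}
For $\alpha=\beta$ this is the orbit $O$ of double smooth conics. Its image in $\cV$ is called $v_0$.

An effective divisor of degree eight on $\PP^1$ is stable for $PGL_2$ when its multiplicities are at most three, and semistable when they are at most four. The only closed semistable orbit which is not stable is that of $4p_1+4p_2$, with $p_1\ne p_2$. We write $V^h_{ss}$ for the semistable locus and $\cV^h=V^h_{ss}\git PGL_2$.

\subsection{Kirwan's construction}
The normal space to $O$ at $[Q^2]$ is $R_4/QR_2$. This is the space of sections of $\mathcal O(4)$ on the conic $Q=0$, that is, of binary octics, with the natural action of the stabilizer $PGL_2$.

Blow up $V_{ss}$ along $O$, and linearize by the pull-back of $\mathcal O(d)$ minus the exceptional divisor, for $d$ large and divisible. Let $\tV_{ss}$ be the semistable locus and $E$ the part of the exceptional divisor lying in it. The general description of such blow-ups (\cite[\S\S3, 7]{Ki} and \cite{Re}) gives the following.
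\begin{itemize}
\item The categorical quotient $\tcV=\tV_{ss}\git G$ is projective, and is a blow-up of $\cV$ with centre supported at $v_0$.
\item One has $\tV_{ss}\setminus E=V_{ss}\setminus q^{-1}(v_0)$, and the stable points of this set are those of $V_s$.
\item One has $E=G\times_{PGL_2}V^h_{ss}$, and a point of $E$ is stable exactly when its divisor is stable.
\end{itemize}
In particular the exceptional divisor $\cE=E\git G$ of $\tcV$ is isomorphic to $\cV^h$. We write $\tcV_s\subset\tcV$ for the image of the stable points, that is, of the closed orbits with finite stabilizer.

\begin{Lem}\label{orbits}
The closed orbits in $\tV_{ss}$ which are not stable are exactly those of the points $z_{a,b}$ represented by \eqref{zab}.
\end{Lem}
\begin{proof}
Outside $E$ they are the orbits of the quartics \eqref{conics} with $\alpha\neq\beta$. Putting $\alpha=b+a$ and $\beta=b-a$ turns \eqref{conics} into $(x_0x_2-bx_1^2)^2-a^2x_1^4$ with $a\ne0$. In $E$ there is one such orbit, that of a conic with a divisor $4p_1+4p_2$. For $b\ne0$, the form $x_1^4$ cuts out such a divisor on the conic $x_0x_2=bx_1^2$.
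\end{proof}

\end{document}
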